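\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcounter{claimno}
\newcommand{\claim}[2]{\par\medskip\refstepcounter{claimno}\label{#1}%
  \noindent\hangindent=30pt\makebox[30pt][l]{(\theclaimno)}{\slshape #2}\par\medskip}
\newcommand{\cl}[1]{(\ref{#1})}

\begin{document}
\title{Extending a coloring to a disk with one triangle:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R$ be a facial cycle of length at most six in a plane graph $G$, and
suppose that, apart from $R$, the only cycle of $G$ of length less than five
is a triangle. Dvo\v{r}\'ak, Kr\'al' and Thomas determined which
$3$-colorings of $R$ extend to $G$. We give a short proof of their theorem by
the potential method of Kostochka and Yancey. The proof assumes no earlier
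coloring theorem, and it replaces the analysis of plane configurations by
Euler's formula.
\end{abstract}

\section{Introduction}

This paper is about extending a $3$-coloring of a short facial cycle to the
rest of a plane graph. Graphs are finite and simple, and colorings are proper.

The starting point of the subject is the theorem of Gr\"otzsch~\cite{Gro} that
three colors suffice for planar graphs without triangles. In such a graph one
may even prescribe the coloring of a facial cycle of length at most five.
Gimbel and Thomassen~\cite{GimTho} found the obstructions for a facial cycle of
length six, and Thomassen~\cite{Tho} and Walls~\cite{Wal} treated facial cycles
of length up to eleven in graphs of girth at least five. Aksionov~\cite{Aks}
allowed one triangle when the precolored cycle has length at most five.

A different approach was found by Kostochka and Yancey~\cite{KY}. A graph is
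\emph{$4$-critical} if it has no $3$-coloring while all its proper subgraphs
do. The \emph{potential} of a graph $G$ is
\[
\rho(G)=5|V(G)|-3|E(G)|.
\]
They proved that $4$-critical graphs have potential at most two, and derived
Gr\"otzsch's theorem from this bound. Borodin, Kostochka, Lidick\'y and
Yancey~\cite{BKLY} combined the bound with Euler's formula to obtain short
proofs of several precoloring theorems, and La, Lu\v{z}ar and
\v{S}torgel~\cite{LLS} continued this work for planar graphs with one triangle.

Our purpose is to give a short proof of the next theorem. It is due to
Dvo\v{r}\'ak, Kr\'al' and Thomas~\cite[Theorem~8]{DKT}, who needed it in their
work on $3$-coloring triangle-free graphs on surfaces.
Figure~\ref{fig} shows the two obstructions.

\begin{theorem}\label{thm:main}
Suppose that $R$ is a facial cycle of length at most six in a plane graph $G$,
that $T$ is a triangle of $G$, and that no cycle of $G$ except $T$ and possibly
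$R$ has length less than five. If a $3$-coloring $\phi$ of $R$ has no extension
to a $3$-coloring of $G$, then $R$ has length six, and
\begin{itemize}
\item[\rm(a)] some edge of $G$ joins two vertices of $R$ of the same color, or
\item[\rm(b)] three distinct vertices of $R$ of the same color are adjacent,
respectively, to the three vertices of $T$.
\end{itemize}
\end{theorem}

\begin{figure}
\centering
\begin{tikzpicture}[dot/.style={circle,fill,inner sep=1.4pt}]
\foreach \i in {0,...,5} \node[dot] (a\i) at ({90+60*\i}:1.2) {};
\draw (a0)--(a1)--(a2)--(a3)--(a4)--(a5)--(a0) (a1)--(a5);
\node at (150:1.5) {$1$};
\node at (30:1.5) {$1$};
\node at (0,-1.7) {(a)};
\begin{scope}[xshift=4.5cm]
\foreach \i in {0,...,5} \node[dot] (b\i) at ({90+60*\i}:1.2) {};
\foreach \i in {0,2,4} {
  \node[dot] (t\i) at ({90+60*\i}:0.5) {};
  \draw (t\i)--(b\i);
  \node at ({90+60*\i}:1.5) {$1$};
}
\draw (b0)--(b1)--(b2)--(b3)--(b4)--(b5)--(b0) (t0)--(t2)--(t4)--(t0);
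\node at (0,-1.7) {(b)};
\end{scope}
\end{tikzpicture}
\caption{The two obstructions. The vertices marked $1$ have the same color.}
\label{fig}
\end{figure}

The proof in~\cite{DKT}, the only earlier one we know of, uses the theorems of
Gr\"otzsch, Gimbel and Thomassen, Thomassen and Walls, and Aksionov mentioned
above. It then takes twenty-two claims about a minimal plane counterexample and
a discharging argument. We use none of those theorems, and compare two
estimates instead. Let $R$ have length $k$, and let $G$ be minimal such that
$\phi$ does not extend. Euler's formula gives $\rho(G)\ge k+3$. Identifying the
vertices of $R$ of equal color and applying the Kostochka--Yancey bound gives
$\rho(G)\le 2k-3$. Hence $k=6$ and both estimates are exact. Unless (a) holds,
this forces $G-V(R)$ to be a $4$-critical graph of potential two with one
vertex deleted. Such a graph either is a triangle, which gives (b), or contains
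two triangles.

In Section~\ref{sec:aux} we prove this last fact together with the
Kostochka--Yancey bound in a single induction, so that the paper is
self-contained. In Section~\ref{sec:disk} we deduce Theorem~\ref{thm:main},
as well as the more general form of it given in~\cite[Theorem~13]{DKT}.

\section{Auxiliary results on critical graphs}\label{sec:aux}

Let $S$ be a subgraph of a graph $G$, and let $\phi$ be a $3$-coloring of $S$.
We call $G$ \emph{$\phi$-critical} if $\phi$ extends to a $3$-coloring of every
proper subgraph of $G$ containing $S$, but not to one of $G$. Whenever $\phi$
does not extend to $G$, some subgraph of $G$ containing $S$ is $\phi$-critical.
The \emph{boundary} of $S$ is the set of vertices of $S$ that have a neighbor
in $V(G)-V(S)$. The construction in our first lemma is taken from~\cite{KY}.

\begin{lemma}\label{lem:identify}
Let $S$ be an induced subgraph of a graph $G$, and let $\phi$ be a $3$-coloring
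of $S$ such that $G$ is $\phi$-critical. Then there are a $4$-critical graph
$W$ and a (possibly null) induced subgraph $X$ of $W$ on at most three vertices
such that
\[
G-V(S)=W-V(X)\qquad\text{and}\qquad \rho(G)=\rho(S)+\rho(W)-\rho(X).
\]
Moreover, each vertex of $G-V(S)$ has the same degree in $G$ as in $W$, and
$\phi$ uses at most $|V(X)|$ colors on the boundary of $S$.
\end{lemma}

\noindent{\bf Proof.}
Add to $G-V(S)$ a new triangle $x_1x_2x_3$, and join a vertex $v$ of $G-V(S)$
to $x_i$ whenever $v$ has a neighbor of color $i$ in $S$. A $3$-coloring of
this graph, with the colors renamed so that each $x_i$ has color $i$, would
extend $\phi$ to $G$. Hence the graph has a $4$-critical subgraph $W$. Let $X$
be the intersection of $W$ with the new triangle.

Let $G'$ consist of $S$, $W-V(X)$ and, for each edge $vx_i$ of $W$ with
$v\notin V(X)$, one edge of $G$ joining $v$ to a vertex of $S$ of color $i$.
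An extension of $\phi$ to $G'$ would give a $3$-coloring of $W$. Since $G$ is
$\phi$-critical, we have $G'=G$, and all the assertions follow.~\qed
\bigskip

A non-null graph on at most three vertices has potential five if it is a single
vertex, six if it is a triangle, and at least seven otherwise. A \emph{diamond}
is $K_4$ with one edge deleted; its potential is five. A \emph{couple} is a
diamond or the union of two vertex-disjoint triangles. When we say that a graph
\emph{contains} one of these, the subgraph need not be induced. A $4$-critical
graph of potential two is \emph{tight}; an example is $K_4$. We will use the
elementary facts that a $4$-critical graph is $2$-connected and has minimum
degree at least three.

\begin{theorem}\label{thm:tight}
Every $4$-critical graph $G$ satisfies $\rho(G)\le2$. If $G$ is tight and is
not $K_4$, then
\begin{itemize}
\item[\rm(i)] $G-x$ contains a couple for every vertex $x$ of $G$, and
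\item[\rm(ii)] $G-V(Y)$ contains a triangle for every triangle $Y$ of $G$.
\end{itemize}
\end{theorem}

This statement is essentially known. The inequality is the theorem
of~\cite{KY}. Kostochka and Yancey~\cite{KYBrooks} later showed that the tight
graphs are the so-called $4$-Ore graphs. For those graphs, (ii) was observed by
Liu and Postle~\cite[Proposition~2.2]{LiuPos}, and (i), with ``two triangles''
in place of ``a couple'', by Borodin, Dvo\v{r}\'ak, Kostochka, Lidick\'y and
Yancey~\cite[Section~2]{BDKLY}. Our point is that (i) and (ii) together carry
an induction, so the tight graphs need not be characterized. The reductions
below are those of~\cite{KY}. Subgraphs whose boundary is forced to be
monochromatic were studied by Postle~\cite{Pos}, and the use of a path on three
vertices of degree three appears in~\cite{LiuPos}.
\bigskip

\noindent{\bf Proof of Theorem~\ref{thm:tight}.}
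We use induction on $n=|V(G)|$. We may assume that $n\ge5$ and $\rho(G)\ge2$,
and we must show that $G$ is tight and satisfies (i) and (ii). A subgraph $S$
of $G$ with $4\le|V(S)|<n$ will be called a \emph{piece}. Every piece is
$3$-colorable, and its boundary has at least two vertices because $G$ is
$2$-connected.

Let $\phi$ be a $3$-coloring of an induced piece $S$. Choose a $\phi$-critical
subgraph $S'$ of $G$, and apply Lemma~\ref{lem:identify} to $S'$ to obtain $W$
and $X$. Then $W$ has at most $(n-4)+3<n$ vertices, and so the theorem holds
for $W$. Also $X$ is non-null, since $G-V(S)$ is $3$-colorable and $W$ is not.
Therefore
\begin{equation}
\rho(S')=\rho(S)+\rho(W)-\rho(X)\le\rho(S)+2-5=\rho(S)-3.
\tag{$\dagger$}\label{eq:drop}
\end{equation}

\claim{c:five}{Every proper subgraph of $G$ with at least four vertices has
potential at least five.}

To see this, let $S$ be such a subgraph of least potential. Then $S$ is
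contained in a subgraph $S'$ of $G$ with $\rho(S')\le\rho(S)-3$: add an edge if
$S$ is not induced, and use \eqref{eq:drop} if it is. The choice of $S$ forces
$S'=G$, and so $\rho(S)\ge\rho(G)+3\ge5$, which gives~\cl{c:five}.

\claim{c:six}{Let $\phi$ be a $3$-coloring of an induced piece $S$ with
$\rho(S)\le6$. Then $G$ is $\phi$-critical, and the graphs $W$ and $X$ of
Lemma~\ref{lem:identify} satisfy $|V(W)|<n$ and $5\le\rho(X)\le\rho(S)$.
If $\rho(X)=\rho(S)$, then $G$ and $W$ are both tight.}

Indeed, the graph $S'$ in \eqref{eq:drop} has potential at most three, and
hence $S'=G$ by~\cl{c:five}. Thus $\rho(S)-\rho(X)=\rho(G)-\rho(W)$, and
\cl{c:six} follows from $\rho(G)\ge2\ge\rho(W)$.

\claim{c:forced}{Let $J$ be a subgraph of $G$ with fewer than $n$ vertices, and
let $u,v$ be distinct vertices of $J$ that have the same color in every
$3$-coloring of $J$. Then $J+uv$ has a tight subgraph containing the edge $uv$.}

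Since $J$ is $3$-colorable and $J+uv$ is not, the latter has a $4$-critical
subgraph $H$ containing $uv$. We have $\rho(H)=\rho(H-uv)-3\ge2$
by~\cl{c:five}, and $\rho(H)\le2$ by induction. Thus \cl{c:forced} holds.

\claim{c:case}{If some piece has potential five, then $G$ is tight and
satisfies {\rm(i)} and {\rm(ii)}.}

To prove~\cl{c:case}, let $S$ be a piece of potential five, chosen to be a
diamond if $G$ contains one. It is induced by~\cl{c:five}. Let $B$ be its
boundary, and let $D=G-V(S)$. For every $3$-coloring of $S$, the graph $X$
in~\cl{c:six} has potential five and so is a single vertex. Consequently $G$ is
tight, every $3$-coloring of $S$ is constant on $B$, and $D$ is obtained from a
smaller tight graph by deleting a vertex. In particular, $B$ is independent
and, by induction, $D$ is a triangle or contains a couple.

Let $u\in B$, and choose $v\in B-\{u\}$. By~\cl{c:forced} the graph $S+uv$ has
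a tight subgraph $H$ containing $uv$. If $H$ is $K_4$, then $H-uv$ is a diamond
and $H-u$ is a triangle. Otherwise $H-u$ contains a couple by induction. We
conclude that $S$ contains a couple, and that $S-u$ contains a triangle for
every $u\in B$.

Let $Y$ be a triangle of $G$. If $Y$ lies in $S$, then it is disjoint from a
triangle of $D$. Otherwise $V(Y)\cap V(S)$ is a subset of the independent set
$B$, and so $Y$ is disjoint from $S-u$ for some $u\in B$. This gives (ii).

Now let $x\in V(G)$. If $x\notin V(S)$, then the couple in $S$ avoids $x$, so
assume that $x\in V(S)$. If $S-x$ contains a triangle, then this triangle and a
triangle of $D$ form a couple in $G-x$. If it does not, then $x\notin B$ and
the couple in $S$ is a diamond. Hence $S$ is itself a diamond by its choice,
and $|B|=2$ because $B$ is independent. We are done if $D$ contains a couple,
so let $D$ be a triangle. Each of its vertices has a neighbor in $B$, and
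therefore two of them have a common neighbor in $B$. This yields a diamond in
$G-x$, completing the proof of (i) and of~\cl{c:case}.
\medskip

By \cl{c:five} and \cl{c:case} we may assume the first sentence of the next
claim. The second sentence follows from it, because a diamond, or the tight
graph of~\cl{c:forced} with $uv$ deleted, would be a piece of potential five.

\claim{c:free}{Every piece has potential at least six. Hence $G$ contains no
diamond, and if $J$ is a subgraph of $G$ with fewer than $n$ vertices, then any
two distinct vertices of $J$ have different colors in some $3$-coloring of $J$.}

Let $A$ be the set of vertices of $G$ of degree three.

\claim{c:triangle}{No triangle of $G$ has two vertices in $A$.}

Suppose that $abc$ is a triangle with $a,b\in A$, and let $a'$ and $b'$ be the
neighbors of $a$ and $b$, respectively, outside the triangle. By~\cl{c:free}
they are distinct, and they have different colors in some $3$-coloring of
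$G-\{a,b\}$. By symmetry we may assume that $a'$ and $c$ have different colors.
Give $b$ the color of $a'$. The neighbors of $a$ now use only two colors, and
so $G$ is $3$-colorable. This contradiction establishes~\cl{c:triangle}.

\claim{c:path}{There is a path $yvz$ in $G[A]$ such that $y$ lies in no
triangle of $G$.}

To prove~\cl{c:path}, let $m=|E(G)|$, and let $m_i$ be the number of edges with
exactly $i$ ends in $A$. Counting degrees gives $4n\le2m+|A|$ and
$m=3|A|-m_2+m_0$, whence
\[
0<4\rho(G)=20n-12m\le5|A|-2m=2m_2-2m_0-|A|.
\]
Thus $G[A]$ has more than $m_0+|A|/2$ edges. If a vertex of $A$ lies in a
triangle, then by~\cl{c:triangle} it is incident with at most one edge of
$G[A]$, and the opposite edge of the triangle has no end in $A$. Different
vertices have different opposite edges, as there is no diamond. Hence at most
$m_0$ edges of $G[A]$ have an end in a triangle. The other edges of $G[A]$
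number more than $|A|/2$, and so two of them share an end. They form the path
required in~\cl{c:path}.
\medskip

Let $y_1,y_2$ be the neighbors of $y$ other than $v$. As $y$ lies in no
triangle, they are non-adjacent and distinct from $z$. Identify $y_1$ and $y_2$
in $G-\{y,v,z\}$ to form a vertex $w$, keeping one of any two parallel edges.
A $3$-coloring of the resulting graph would give one of $G$: use the color of
$w$ on $y_1$ and $y_2$, and then color $z$, $v$ and $y$ in this order. Hence
the resulting graph has a $4$-critical subgraph $H$, and $w\in V(H)$ because
proper subgraphs of $G$ are $3$-colorable.

Let $S$ be the subgraph of $G$ induced by $V(H-w)\cup\{y,y_1,y_2\}$. It is a
piece containing neither $v$ nor $z$. It has two more vertices and at least two
more edges than $H$, so \cl{c:free} and induction give
\[
6\le\rho(S)\le\rho(H)+4\le6.
\]
Thus $\rho(S)=6$ and $H$ is tight. If $H$ were $K_4$, then two vertices of the
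triangle $H-w$ would be adjacent to the same $y_i$, creating a diamond in $G$.
Hence $H-w$ contains a couple by induction. As $G$ has no diamond, $S$ contains
two vertex-disjoint triangles $T_1$ and $T_2$.

By~\cl{c:free} some $3$-coloring of $S$ uses at least two colors on the
boundary of $S$. Apply \cl{c:six} to this coloring. Then $X$ has at least two
vertices and potential at most six, and so it is a triangle. Therefore
$\rho(X)=\rho(S)$, and $G$ and $W$ are tight. The graph $W-V(X)=G-V(S)$
contains both $v$ and $z$, and so $W$ is not $K_4$. By (ii) applied to $W$
there is a triangle $T_3$ in $G-V(S)$.

The triangles $T_1,T_2,T_3$ are pairwise vertex-disjoint, which gives (i).
A triangle meeting all three would have a vertex outside $S$ with two neighbors
in $S$. Since $|V(S)|\le n-2$, adding this vertex and these two edges to $S$
would produce a piece of potential five, contrary to~\cl{c:free}. Hence (ii)
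holds as well.~\qed

\section{Disks with one triangle}\label{sec:disk}

Following~\cite{DKT}, we allow several short cycles, provided that they all
surround one point. Let us call a plane graph $G$ \emph{admissible} if its
outer face is bounded by a cycle of length at most six, and the open disks
bounded by the cycles of $G$ of length at most four (if there are any) have a
common point.

\begin{theorem}\label{thm:disk}
Let $G$ be an admissible plane graph with outer cycle $R$, and let $\phi$ be a
$3$-coloring of $R$ such that $G$ is $\phi$-critical. Then $R$ has length six,
and $G$ is one of the graphs in Figure~\ref{fig}, with $\phi$ constant on the
marked vertices.
\end{theorem}

\noindent{\bf Proof.}
We use induction on $|V(G)|+|E(G)|$. Criticality implies that $G\ne R$ and that
every vertex outside $R$ has degree at least three.

\claim{c:one}{At most one cycle of $G$ other than $R$ has length at most four.}

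To prove~\cl{c:one}, let $C$ be such a cycle, and suppose that the open disk
$\Delta$ bounded by $C$ is not a face. Then $\phi$ extends to the proper
subgraph of $G$ obtained by deleting everything drawn in $\Delta$. The part of
$G$ drawn in the closure of $\Delta$ is admissible and smaller than $G$, and
its outer cycle does not have length six. By induction it has no subgraph that
is critical for the coloring just obtained on $C$. Hence that coloring extends
into $\Delta$, and $\phi$ extends to $G$, a contradiction. So $\Delta$ is a
face. Distinct faces have no common point, and \cl{c:one} follows from
admissibility.

\claim{c:euler}{Let $J\ne R$ be a non-null subgraph of $G$ of minimum degree at
least two whose outer face has length $\ell$. Then $\rho(J)\ge\ell+3$.}

Here the length of a face is the number of sides of edges incident with it. Let
$J$ have $n$ vertices, $m$ edges and $f\ge2$ faces. A bounded face of $J$ of
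length at most four is the interior of a cycle, and this cycle is not $R$
because $J\ne R$. By~\cl{c:one} there is at most one such face, and so
$2m\ge\ell+3+5(f-2)$. Euler's formula gives $f-2\ge m-n$, whether or not $J$ is
connected. These two inequalities yield~\cl{c:euler}.
\medskip

Let $k\le6$ be the length of $R$. Then $\rho(R)=2k$, and $\rho(G)\ge k+3$
by~\cl{c:euler}.

Suppose first that $R$ has a chord $e$. As $\phi$ extends to $G-e$ but not to
$G$, the ends of $e$ have the same color, and so $G=R+e$ by criticality. Hence
$k+3\le\rho(G)=2k-3$, which gives $k=6$. By~\cl{c:one} the chord does not
divide $R$ into two $4$-cycles, and we have Figure~\ref{fig}(a).

Suppose now that $R$ is induced, and apply Lemma~\ref{lem:identify} with $S=R$
to obtain $W$ and $X$. Theorem~\ref{thm:tight} gives $\rho(W)\le2$. Thus $W$ is
not a subgraph of $G$ by~\cl{c:euler}, and so $X$ is non-null. It follows that
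\[
k+3\le\rho(G)=2k+\rho(W)-\rho(X)\le2k+2-5=2k-3.
\]
Therefore $k=6$, the graph $W$ is tight, and $X$ is a single vertex.
By~\cl{c:one} the graph $W-V(X)=G-V(R)$ contains no couple, and so $W$ is $K_4$
by Theorem~\ref{thm:tight}(i). Lemma~\ref{lem:identify} now shows that $G-V(R)$
is a triangle, that each of its vertices has exactly one neighbor in $R$, and
that these neighbors have the same color. They are distinct by~\cl{c:one}, and
hence they are alternate vertices of $R$. This is Figure~\ref{fig}(b).~\qed
\bigskip

\noindent{\bf Proof of Theorem~\ref{thm:main}.}
Draw $G$ with $R$ as its outer cycle, and let $G'$ be a $\phi$-critical
subgraph of $G$. Every point inside $T$ is also inside $R$, and so $G'$ is
admissible. By Theorem~\ref{thm:disk} the cycle $R$ has length six and $G'$ is
as in Figure~\ref{fig}. The first graph gives (a). The second gives (b),
because its triangle must be $T$.~\qed
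\bigskip

Finally we recover~\cite[Theorem~13]{DKT}. There a graph $G\ne R$ is called
\emph{$R$-critical} if each proper subgraph of $G$ containing $R$ admits an
extension of some $3$-coloring of $R$ that does not extend to $G$.

\begin{corollary}
If an admissible plane graph $G$ with outer cycle $R$ is $R$-critical, then $R$
has length six and $G$ is one of the graphs in Figure~\ref{fig}.
\end{corollary}

\noindent{\bf Proof.}
Some $3$-coloring of $R$ does not extend to $G$. By Theorem~\ref{thm:disk},
some subgraph $G'$ of $G$ with outer cycle $R$ is one of the graphs in
Figure~\ref{fig}. Each bounded face of $G'$ is bounded by a cycle of length
three or five, and the part of $G$ drawn in its closure is admissible. Applying
Theorem~\ref{thm:disk} in each of these faces, we see that every $3$-coloring
of $G'$ extends to $G$. Since $G$ is $R$-critical, $G'=G$.~\qed

\end{document}
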